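\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Irrationality exponents of a $q$-analogue of $\pi$\\[5pt] and of the reciprocal Fibonacci constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}} Bundschuh and Zudilin showed that, when $1/q\ne\pm1$ is an integer, the number
$\pi_q=(\sum_{k\in\mathbb Z}q^{k^2})^2$ has irrationality exponent at most $6.5037\ldots$.
We lower this bound to $4.13$ by counting the cyclotomic factors in the denominator of a Hankel determinant.
The same bound holds for $(\sum_{k\geqslant0}q^{k(k+1)/2})^2$.
We also lower the bound for the sum of the reciprocals of the Fibonacci numbers from $2.874$ to $2.767$.

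\section{Introduction}
Bundschuh and Zudilin \cite{BZ07,BZ08} studied rational approximations to the following $q$-analogue of $\pi$:
\begin{align}
\pi_q=1+4\sum_{k=0}^{\infty}\frac{(-1)^kq^{2k+1}}{1-q^{2k+1}}
=\Bigg(\sum_{k=-\infty}^{\infty}q^{k^2}\Bigg)^2 . \label{eq:piq}
\end{align}
The {\it irrationality exponent} $\mu(\xi)$ of a real irrational number $\xi$ is the infimum of all $\mu$ for which
$|\xi-a/b|\leqslant b^{-\mu}$ has only finitely many solutions in integers $a$ and $b>0$.
Let $q=1/p$, where $p$ is an integer with $|p|\geqslant2$. Then $\pi_q$ is transcendental by Nesterenko's theorem \cite{Nes},
and it was proved in \cite{BZ07} that
\begin{align}
\mu(\pi_q)\leqslant 6.5037\ldots. \label{eq:BZ}
\end{align}

A closely related series is the sum of the reciprocals of the Fibonacci numbers $F_k$.
Its irrationality is due to Andr\'e-Jeannin \cite{AJ}, and the Pad\'e approximations of Matala-aho and Pr\'evost \cite{MP02,MP06} give
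\begin{align}
\mu\Bigg(\sum_{k=1}^\infty\frac1{F_k}\Bigg)\leqslant\frac{2\pi^2}{\pi^2-3}=2.873\ldots. \label{eq:MP}
\end{align}
Irrationality measures of $q$-series are still being studied (see, for example, Koizumi and Yokoi \cite{KY}), but as far as we know
\eqref{eq:BZ} and \eqref{eq:MP} have not been improved. The aim of this paper is to improve both.
Our first result also covers the square of Ramanujan's theta function $\psi(q)=\sum_{k\geqslant0}q^{k(k+1)/2}$.

\begin{thm}\label{thm:pi}
Let $p$ be an integer with $|p|\geqslant2$, and let $q=1/p$. Then
\begin{align*}
\mu(\pi_q)\leqslant4.13\quad\text{and}\quad \mu(\psi(q)^2)\leqslant4.13.
\end{align*}
\end{thm}

Our second result applies to a family of Lucas sequences.

\begin{thm}\label{thm:lucas}
Let $\alpha>1$ and $\beta$ be real numbers with $\alpha+\beta\in\mathbb Z$ and $\alpha\beta=\pm1$.
Put $U_k=(\alpha^k-\beta^k)/(\alpha-\beta)$, and let $\eta=\pm1$. Then
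\begin{align*}
\mu\Bigg(\sum_{k=1}^\infty\frac{\eta^k}{U_k}\Bigg)<2.767.
\end{align*}
\end{thm}

The choice $\alpha=(1+\sqrt5)/2$ and $\eta=1$ sharpens \eqref{eq:MP}.

\begin{cor}
For all integers $a$ and all sufficiently large integers $b$,
\begin{align*}
\Bigg|\sum_{k=1}^\infty\frac1{F_k}-\frac ab\Bigg|>b^{-2.767}.
\end{align*}
\end{cor}

To prove Theorem \ref{thm:pi}, we arrange linear forms of the type used in \cite{BZ07,BZ08} in a Hankel matrix.
Its determinant is a polynomial in the number to be approximated, and its denominator is much smaller than the denominators of the entries suggest.
Hankel determinants were applied to $q$-series by B\'ezivin \cite{Bez}, and their cyclotomic factors were exploited by
Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{KRVZ}. Zudilin \cite{Zu16} used them to prove the irrationality of
values of a generalized $q$-logarithm, of which \eqref{eq:piq} is a special case.
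Determinants of growing degree have recently given irrationality exponents for zeta values, in Fauzan's work on $\zeta(5)$ (see \cite{NG})
and in the work of Davidson and Raja \cite{DR} on $\zeta(3)$.

Theorem \ref{thm:lucas} needs only linear forms. There we move the parameters slightly away from the Pad\'e case.
This device goes back to Rukhadze \cite{Ruk} and was adapted to the $q$-harmonic series by Zudilin \cite{Zu04}.

Section 2 introduces the determinant and proves four lemmas about it. Theorems \ref{thm:pi} and \ref{thm:lucas} are proved in Sections 3 and 4.
Section 5 lists some questions that remain open.

\section{Preliminaries}
We write $(x;q)_n=(1-x)(1-xq)\cdots(1-xq^{n-1})$ and $t_+=\max(t,0)$.
The $m$-th cyclotomic polynomial is $\Phi_m(q)$, and $\varphi(m)$ is its degree.
By M\"obius inversion, for fixed $q$ with $|q|<1$ we have
\begin{align}
\log|\Phi_m(q)|=O(1)\quad\text{uniformly in $m$}. \label{eq:phi-bound}
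\end{align}

Fix $\rho\in\{1,2\}$ and put
\begin{align*}
Q=q^2,\qquad z=-q^{\rho},\qquad \xi(q)=\sum_{k=0}^\infty\frac{z^k}{1-qQ^k}.
\end{align*}
By \eqref{eq:piq} and Jacobi's two-square theorem,
\begin{align}
\xi(q)=\frac{\pi_q-1}{4q}\quad\text{if $\rho=2$},\qquad \xi(q)=\psi(q^2)^2\quad\text{if $\rho=1$}. \label{eq:xi}
\end{align}
Let $X$ be a variable. Define a $\mathbb Q(q)$-linear functional $L$, with values in $\mathbb Q(q)[X]$, by
\begin{align}
L(x^k)=\frac1{1-zQ^k},\qquad
L\bigg(\frac1{1-qQ^jx}\bigg)=z^{-j}\Bigg(X-\sum_{i=0}^{j-1}\frac{z^i}{1-qQ^i}\Bigg) \label{eq:L}
\end{align}
for $j,k\geqslant0$. Every $R(x)$ in the span of these functions satisfies the telescoping relation
\begin{align}
L\big(R(x)-zR(Qx)\big)=R(1), \label{eq:tele}
\end{align}
as one checks on the basis. If $0<|q|<1$ and $X=\xi(q)$, then $L(R)=\sum_{k\geqslant0}z^kR(Q^k)$.

For a positive integer $n$, let
\begin{align*}
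w(x)=\frac{x^n\prod_{i=0}^{n-1}(x-Q^i)}{(qx;Q)_{3n}},\qquad
D_N(X)=\det\big(L(x^{i+l}w)\big)_{0\leqslant i,l<N},
\end{align*}
with $D_0=1$. Thus $D_N$ is a polynomial in $X$ of degree at most $N$.
The poles of $w$ are $x_j=q^{-1}Q^{-j}$ for $0\leqslant j<3n$. For a polynomial $G$, the polar part of $Gw$ is
\begin{align}
\sum_{j=0}^{3n-1}\frac{r_jG(x_j)}{1-qQ^jx},\qquad\text{where}\quad
r_j=\frac{x_j^n\prod_{i=0}^{n-1}(x_j-Q^i)}{\prod_{0\leqslant l<3n,\ l\ne j}(1-Q^{l-j})}. \label{eq:rj}
\end{align}
Hence, for complex $q$ with $0<|q|<1$,
\begin{align}
L(Gw)=\sum_{k=n}^\infty z^kw(Q^k)G(Q^k)+\big(X-\xi(q)\big)\sum_{j=0}^{3n-1}z^{-j}r_jG(x_j). \label{eq:nodes}
\end{align}
We shall also use Heine's formula, a case of the Cauchy--Binet formula:
\begin{align}
\det\Big(\sum_hW_hy_h^{i+l}\Big)_{0\leqslant i,l<N}
=\sum_{h_0<\cdots<h_{N-1}}\ \prod_lW_{h_l}\prod_{i<l}(y_{h_i}-y_{h_l})^2. \label{eq:heine}
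\end{align}
We call the $y_h$ {\it nodes} and the $W_h$ {\it weights}.

The telescoping relation shows that two consecutive determinants have no common zero.

\begin{lem}\label{lem:nonzero}
Let $q$ and $X$ be complex numbers with $0<|q|<1$. Then $D_{2n}(X)$ and $D_{2n+1}(X)$ are not both zero.
\end{lem}
\begin{proof}
Let $S(x)=\sum_{k\geqslant0}L(x^kw)x^{-k-1}$. By \eqref{eq:nodes}, this series extends to a meromorphic function on $\mathbb C\setminus\{0\}$
with a pole at every $Q^k$, $k\geqslant n$. So $S$ is not a rational function. Put
\begin{align*}
f(x)=(x-Q^n)(1-qQ^{3n-1}x),\qquad g(x)=zQ^{2n}(Qx-1)(1-qx).
\end{align*}
Then $zf(Qx)w(Qx)=g(x)w(x)$. Since $w(1)=0$, the relation \eqref{eq:tele} with $R=x^kfw$ gives
$L\big((f-Q^kg)x^kw\big)=0$ for all $k\geqslant0$. In terms of the operator
\begin{align*}
\mathcal TE(x)=f(x)E(x)-Q^{-1}g(x/Q)E(x/Q),
\end{align*}
this says that $\mathcal TS$ is a polynomial.
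The coefficient of $x^{2-e}$ in $\mathcal Tx^{-e}$ is $q(zQ^{2n-2+e}-Q^{3n-1})$, which is nonzero because $z$ is not an integral power of $q$.
Thus $\mathcal T$ raises the degree of every nonzero Laurent series in $1/x$ by exactly $2$.

Suppose that $D_N(X)\ne0$. Then there is a monic polynomial $G$ of degree $N$ with $L(x^iGw)=0$ for $0\leqslant i<N$. We have
\begin{align*}
G(x)S(x)=H(x)+\sum_{i\geqslant0}L(x^iGw)x^{-i-1}
\end{align*}
for some polynomial $H$. As $S$ is not rational, there is a least $M\geqslant N$ with $L(x^MGw)\ne0$.
The series $E=S-H/G$ has degree $-M-N-1$. Therefore $G(x)G(x/Q)\,\mathcal TE(x)$ is nonzero and has degree $N+1-M$.
It is also a polynomial, and so $M\leqslant N+1$.

Now write the bilinear form $L(G_1G_2w)$, on polynomials of degree at most $M$, in the basis
$1,x,\ldots,x^{N-1},G,xG,\ldots,x^{M-N}G$. The matrix is block diagonal. The first block has determinant $D_N(X)$.
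The second has zeros above its antidiagonal and $L(x^MGw)$ on it. Hence $D_{M+1}(X)\ne0$.

We have shown that $D_N(X)\ne0$ implies $D_{N+1}(X)\ne0$ or $D_{N+2}(X)\ne0$. The lemma follows because $D_0=1$.
\end{proof}

In the next three lemmas $N\in\{2n,2n+1\}$ and $n\to\infty$. We first estimate $D_N$ near $\xi(q)$. Put
\begin{align}
\omega(y)=\frac{35}3-25y+8y^2-\frac56y^3. \label{eq:omega}
\end{align}

\begin{lem}\label{lem:size}
Fix $q$ with $0<|q|<1$, and write $D_N(\xi(q)+Y)=\sum_{s=0}^Nc_sY^s$. Then, uniformly in $s$,
\begin{align*}
|c_s|\leqslant|Q|^{\omega(s/n)n^3+O(n^2)}.
\end{align*}
\end{lem}
\begin{proof}
Apply \eqref{eq:heine} to \eqref{eq:nodes}. The terms of $c_s$ correspond to $s$ nodes $x_j$ and $N-s$ nodes $Q^k$.
List them by decreasing absolute value as
\begin{align*}
x_{j_0},\ldots,x_{j_{s-1}},Q^{k_s},\ldots,Q^{k_{N-1}}.
\end{align*}
Then $j_l<3n-l$ and $k_l\geqslant n+l-s$. From the definitions,
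\begin{align*}
|z^{-j}r_j|\leqslant|Q|^{j^2/2-2nj+O(n)},\qquad |w(Q^k)|\leqslant|Q|^{nk+n^2/2+O(n)}.
\end{align*}
Bound the difference of two nodes by twice the larger absolute value. Apart from the factor $\prod_l|z|^{k_l}$, the term is then at most $|Q|^{V+O(n^2)}$, where
\begin{align*}
V=\sum_{l<s}\Big(\frac{j_l^2}2-(6n-2l)j_l\Big)+\sum_{s\leqslant l<N}\Big(\big(n+2(N-1-l)\big)k_l+\frac{n^2}2\Big).
\end{align*}
In the allowed range, $V$ decreases in each $j_l$ and increases in each $k_l$.
With $y=s/n$, it follows that $V/n^3$ is, up to $O(1/n)$, at least
\begin{align*}
-\frac32\int_0^y(3-t)^2\,dt+\int_y^2\Big((5-2t)(1+t-y)+\frac12\Big)dt=\omega(y).
\end{align*}
Finally, the sum of $\prod_l|z|^{k_l}$ over all choices of nodes is at most $2^{3n}(1-|z|)^{-N}$.
\end{proof}

For the remaining two lemmas, $q$ is an indeterminate.
The $q$-degree of an element of $\mathbb Q(q)[X]$ is the largest exponent in its expansion in descending powers of $q$.

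\begin{lem}\label{lem:degree}
We have $\deg_qD_N\leqslant-\frac{136}{9}n^3+O(n^2)$.
\end{lem}
\begin{proof}
We work with formal Laurent series in $1/q$. Let $\xi^*=-\sum_{k\geqslant1}z^{-k}/(1-qQ^{-k})$.
By \eqref{eq:L}, for $X=\xi^*$ we have $L(R)=-\sum_{k\geqslant1}z^{-k}R(Q^{-k})$. Therefore
\begin{align*}
L(Gw)=-\sum_{k=1}^\infty z^{-k}w(Q^{-k})G(Q^{-k})+(X-\xi^*)\sum_{j=0}^{3n-1}z^{-j}r_jG(x_j).
\end{align*}
The nodes here are distinct powers $q^{-2k}$, where $k$ is a positive integer or half-integer.
In both cases the weight of $q^{-2k}$ has $q$-degree at most
\begin{align*}
n^2-2nk-(3n-k)_+^2+O(n).
\end{align*}
Take a term of \eqref{eq:heine} with $k_0<k_1<\cdots<k_{N-1}$, so that $k_l>l/2$. Its $q$-degree is at most
\begin{align*}
-\sum_{l<N}\Big(2\big(n+2(N-1-l)\big)k_l+(3n-k_l)_+^2-n^2\Big)+O(n^2).
\end{align*}
For $0\leqslant t\leqslant2$, the minimum of $2(5-2t)k+(3-k)_+^2-1$ over $k\geqslant t/2$ is attained at $k=\max(t/2,2t-2)$.
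The integral of this minimum is
\begin{align*}
\int_0^{4/3}\Big(8+2t-\frac74t^2\Big)dt+\int_{4/3}^2(4+8t-4t^2)\,dt=\frac{896}{81}+\frac{328}{81}=\frac{136}9,
\end{align*}
which gives the lemma.
\end{proof}

We now bound the denominator of $D_N$.

\begin{lem}\label{lem:denominator}
There is a product $\Omega(q)$ of $O(n^2\log n)$ cyclotomic polynomials, counted with multiplicity, such that $\Omega D_N\in\mathbb Z[q,q^{-1},X]$ and
\begin{align*}
\deg\Omega\leqslant\Big(3+\frac{15749}{108\pi^2}+o(1)\Big)n^3 .
\end{align*}
\end{lem}
\begin{proof}
Splitting $x^{i+l}w$ into its polar and polynomial parts, we write the matrix of $D_N$ as $A+B$. Here
\begin{align*}
A_{il}=\sum_{j=0}^{3n-1}r_jL_jx_j^{i+l},\qquad L_j=L\bigg(\frac1{1-qQ^jx}\bigg),
\end{align*}
and $B_{il}$ is a $\mathbb Z[q,q^{-1}]$-linear combination of the fractions $1/(1+q^{2k+\rho})$ with $0\leqslant k\leqslant i+l-n$.
Up to powers of $q$, all denominators are products of cyclotomic polynomials.
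These are monic, so it suffices to bound the order of the pole of $D_N$ at each $\Phi_m(q)$.

Let $\nu$ denote the exponent of $\Phi_m(q)$. Put $d=m$ if $m$ is odd and $d=m/2$ if $m$ is even.
For $j\ne l$, we have $\nu(x_j-x_l)=1$ if $d\mid j-l$, and $\nu(x_j-x_l)=0$ otherwise.
The determinant of $A+B$ is a signed sum of products of a minor of $A$ and the complementary minor of $B$.
Every minor of $(x_j^i)$ is divisible by the Vandermonde determinant of the $x_j$ involved.
So, by the Cauchy--Binet formula, an $s\times s$ minor of $A$ has exponent at least the minimum of
\begin{align}
\sum_{j\in J}\nu(r_jL_j)+\sum_{c\bmod d}s_c(s_c-1) \label{eq:minor}
\end{align}
over the $s$-element subsets $J$ of $\{0,\ldots,3n-1\}$. Here $s_c$ is the number of elements of $J$ in the class $c$ modulo $d$.

Let $u_c$ be the number of $j\in\{0,\ldots,3n-1\}$ in the class $c$. By \eqref{eq:rj}, we have $\nu(r_j)\geqslant1-u_c$ for such $j$.
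Hence \eqref{eq:minor} is at least
\begin{align}
\sum_{j\in J}\nu(L_j)-\sum_cs_c(u_c-s_c). \label{eq:minor2}
\end{align}
Since $\sum_c(u_c-l)_+=(3n-ld)_+$, we have
\begin{align*}
\sum_cs_c(u_c-s_c)&\leqslant\sum_c\bigg\lfloor\frac{u_c^2}4\bigg\rfloor=\sum_{l=1,3,5,\ldots}(3n-ld)_+=:S_1(d),\\
\sum_cs_c(u_c-1-s_c)&\leqslant\sum_c\bigg\lfloor\frac{(u_c-1)^2}4\bigg\rfloor=\sum_{l=2,4,6,\ldots}(3n-ld)_+=:S_2(d).
\end{align*}
We also put $T(d)=S_1(d)+(3n+2-d/2)_+$, and we distinguish three cases.

\medskip
{\it Case 1: $m=2d$ and $d\not\equiv\rho\pmod2$.} Neither the $L_j$ nor the entries of $B$ have a pole. So \eqref{eq:minor2} gives
\begin{align}
-\nu(D_N)\leqslant S_1(d). \label{eq:case1}
\end{align}

{\it Case 2: $m=2d$ and $d\equiv\rho\pmod2$.} Again $\nu(L_j)\geqslant0$, but now we only have $\nu(B_{il})\geqslant-1$.
The complementary minor of $B$ has exponent at least $-N+\sum_cs_c$, whence $-\nu(D_N)\leqslant N+S_2(d)$.
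Moreover, $B_{il}$ can have a pole only if $2(i+l-n)+\rho\geqslant d$. As $i,l\leqslant2n$, this happens in at most $(3n+2-d/2)_+$ rows,
whence $-\nu(D_N)\leqslant T(d)$. We use these bounds in the form
\begin{align}
-\nu(D_N)\leqslant\begin{cases}2n+1+S_2(d),&\text{if $d\leqslant8n/3$},\\ T(d),&\text{if $d>8n/3$}.\end{cases} \label{eq:case2}
\end{align}

{\it Case 3: $m=d$ is odd.} The entries of $B$ have no pole. We have $\nu(L_j)\geqslant-1$ for all $j$, and $\nu(L_j)\geqslant0$ for $j<d/2$.
So \eqref{eq:minor2} gives $-\nu(D_N)\leqslant T(d)$.

For smaller $d$ we also use the numerator of $r_j$. Let $v_c$ be the number of $i\in\{0,\ldots,n-1\}$ with $d\mid 2i+2c+1$, and put $b_c=u_c-v_c$.
Then $\sum_cb_c=2n$, and $\nu(r_jL_j)\geqslant-b_c$ for $j$ in the class $c$. Thus \eqref{eq:minor} is at least $-\sum_cs_c(b_c+1-s_c)$.

If $3n/2\leqslant d\leqslant3n$, then $b_c\in\{0,1,2\}$, and therefore $s_c(b_c+1-s_c)\leqslant b_c$.
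For arbitrary $d$, each of $u_c$ and $v_c$ takes at most two values, which are consecutive integers. So the variance of $b_c$ over the $d$ classes is at most $1$, and
\begin{align*}
\sum_cs_c(b_c+1-s_c)\leqslant\frac14\sum_c(b_c+1)^2\leqslant\frac14\bigg(\frac{(2n+d)^2}d+d\bigg).
\end{align*}
Altogether,
\begin{align}
-\nu(D_N)\leqslant\begin{cases}n^2/d+n+d/2,&\text{if $d<3n/2$},\\ 2n,&\text{if $3n/2\leqslant d\leqslant8n/3$},\\ T(d),&\text{if $d>8n/3$}.\end{cases} \label{eq:case3}
\end{align}

Let $\Omega=\prod_m\Phi_m(q)^{e_m}$, where $e_m$ is the integer part of the bound in \eqref{eq:case1}, \eqref{eq:case2} or \eqref{eq:case3}.
Then $e_m=O(n^2/d)$, and $e_m=0$ for $d\geqslant6n+4$. Hence $\sum_me_m=O(n^2\log n)$.

By Mertens' theorem, in each of the three cases the sum of $\varphi(m)$ over $d\leqslant x$ is asymptotic to $2x^2/\pi^2$.
Put $t=d/n$. By partial summation, $\deg\Omega/n^3$ tends to $4/\pi^2$ times
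\begin{align*}
&\sum_{l=1}^\infty\int_0^{3/l}t(3-lt)\,dt+\int_0^{8/3}2t\,dt+\int_0^{3/2}\Big(1+t+\frac{t^2}2\Big)dt+\int_{3/2}^{8/3}2t\,dt\\
&\qquad+2\int_{8/3}^6t\Big((3-t)_++3-\frac t2\Big)dt\\
&\quad=\frac{3\pi^2}4+\frac{64}9+\frac{51}{16}+\frac{175}{36}+\frac{575}{27}=\frac{3\pi^2}4+\frac{15749}{432}.
\end{align*}
This is the stated bound.
\end{proof}

\section{Proof of Theorem \ref{thm:pi}}
For the first inequality, take $\rho=2$ and $q=1/p$. For the second, take $\rho=1$ and let $q$ now denote a square root of $1/p$.
In both cases $1/q$ is an algebraic integer, and by \eqref{eq:xi} it suffices to prove that $\xi=\xi(q)$ has exponent at most $4.13$.

Put $y_0=2/4.13$ and $\kappa=-\omega'(y_0)$. From \eqref{eq:omega} we find
\begin{align*}
\omega(y_0)=1.3415\ldots>\frac43,\qquad \kappa=17.8\ldots>0.
\end{align*}
Since $\omega$ is convex on $[0,3]$,
\begin{align}
\omega(y)+\kappa y\geqslant\omega(y_0)+\kappa y_0\quad\text{for $0\leqslant y\leqslant3$}. \label{eq:convex}
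\end{align}

Suppose that $|\xi-a/b|\leqslant b^{-4.13}$ for integers $a$ and $b$, with $b$ arbitrarily large.
Let $n$ be the largest integer such that $b^{-4.13}\leqslant|Q|^{\kappa n^2}$.
By Lemma \ref{lem:nonzero}, we can choose $N\in\{2n,2n+1\}$ with $D_N(a/b)\ne0$. The choice of $n$ gives
\begin{align}
b^N=|Q|^{-\kappa y_0n^3+O(n^2)}, \label{eq:bN}
\end{align}
while Lemma \ref{lem:size} and \eqref{eq:convex} give
\begin{align}
|D_N(a/b)|\leqslant\sum_{s=0}^N|c_s|\,|Q|^{\kappa n^2s}\leqslant|Q|^{(\omega(y_0)+\kappa y_0)n^3+O(n^2)}. \label{eq:DN}
\end{align}

Next, observe that
\begin{align*}
3+\frac{15749}{108\pi^2}-\frac{136}9=2.6639\ldots<\frac83.
\end{align*}
By Lemmas \ref{lem:degree} and \ref{lem:denominator}, for large $n$ the product $q^{-\lfloor8n^3/3\rfloor}\Omega D_N$ is a polynomial in $1/q$ and $X$ with integer coefficients.
Hence
\begin{align*}
\Lambda=b^Nq^{-\lfloor8n^3/3\rfloor}\Omega(q)D_N(a/b)
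\end{align*}
is a nonzero algebraic integer. By \eqref{eq:phi-bound} we have $\log|\Omega(q)|=O(n^2\log n)$.
Combining this with \eqref{eq:bN} and \eqref{eq:DN}, we obtain
\begin{align*}
|\Lambda|\leqslant|Q|^{(\omega(y_0)-4/3+o(1))n^3}<1
\end{align*}
for large $b$. If $q$ is rational, this is a contradiction.

If $q$ is not rational, then $\rho=1$, and the other embedding of $\mathbb Q(q)$ sends $q$ to $-q$.
By \eqref{eq:xi} we have $\xi(-q)=\xi(q)$, so the same estimate holds for the image of $\Lambda$ under this embedding.
The norm of $\Lambda$ is then a nonzero integer of absolute value less than $1$, which is again a contradiction. \qed

\section{Proof of Theorem \ref{thm:lucas}}
In this section $\xi=\sum_{k\geqslant1}\eta^k/U_k$ and $q=\beta/\alpha=\pm\alpha^{-2}$. Let $n$ be a positive multiple of $4$, and put
\begin{align*}
R(k)=\frac{U_kU_{k-1}\cdots U_{k-6n+1}}{U_{k+n}U_{k+n+1}\cdots U_{k+8n}},\qquad I_n=\sum_{k=0}^\infty\eta^kR(k).
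\end{align*}
We have $U_k=\alpha^k(1-q^k)/(\alpha-\beta)$ and $\alpha^{-nk}=(q^k)^{n/2}$.
So $\alpha^kR(k)$ is a rational function of $q^k$ that vanishes at infinity. Its only poles are simple poles at $q^{-j}$ for $n\leqslant j\leqslant8n$.
Since $U_{-k}=\pm U_k$, its partial fraction expansion reads
\begin{align}
R(k)=\sum_{j=n}^{8n}\frac{r_j}{U_{k+j}},\qquad
r_j=\pm\frac{U_jU_{j+1}\cdots U_{j+6n-1}}{(U_1\cdots U_{j-n})(U_1\cdots U_{8n-j})}. \label{eq:fib-pf}
\end{align}
It follows that $I_n=A_n\xi-B_n$, where
\begin{align*}
A_n=\sum_{j=n}^{8n}\eta^jr_j,\qquad B_n=\sum_{j=n}^{8n}\sum_{k=1}^{j-1}\eta^{j+k}\frac{r_j}{U_k}.
\end{align*}

We first estimate $I_n$ and $A_n$, using $\log_\alpha U_k=k+O(1)$ for $k\geqslant1$.
We have $R(k)=0$ for $0\leqslant k<6n$, and $R(k+1)/R(k)=O(\alpha^{-n})$ uniformly for $k\geqslant6n$. Thus the term $k=6n$ dominates, and
\begin{align}
\log_\alpha|I_n|=-\frac{111}2n^2+O(n). \label{eq:In}
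\end{align}
With $t=j/n$, we have $\log_\alpha|r_j|=\big(6t+18-\frac12(t-1)^2-\frac12(8-t)^2\big)n^2+O(n)$. The maximum is attained at $t=15/2$, and so
\begin{align}
|A_n|\leqslant\alpha^{167n^2/4+O(n)}. \label{eq:An}
\end{align}

We turn to the denominators. For $d\geqslant2$, the number $\Psi_d=\alpha^{\varphi(d)}\Phi_d(q)$ is an integer, being a symmetric integral polynomial in $\alpha$ and $\beta$.
Moreover,
\begin{align*}
U_k=\prod_{d\mid k,\ d\geqslant2}\Psi_d,\qquad \log_\alpha|\Psi_d|=\varphi(d)+O(1).
\end{align*}
Fix $d$ and $j$. Let $u$ be the number of integers in $[n,8n]$ congruent to $j$ modulo $d$, and let $v$ be the number of multiples of $d$ in $[j,j+6n)$.
When \eqref{eq:fib-pf} is written in terms of the $\Psi_d$, the exponent of $\Psi_d$ in $r_j$ is $v-u+1$.
Its exponent in $r_j/U_k$, for $k<j$, is at least $v-u$. Both exponents are nonnegative when $d>8n$. For every $d$ we have
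\begin{align}
u-v\leqslant\Big\lfloor\frac{7n}d\Big\rfloor-\Big\lfloor\frac{6n}d\Big\rfloor+1. \label{eq:floor}
\end{align}

Call $d$ {\it good} if, for some $l\in\{1,\ldots,6\}$,
\begin{align}
\max\Big(\frac6l,\frac8{l+1}\Big)<\frac dn<\frac7l. \label{eq:good}
\end{align}
We claim that \eqref{eq:floor} is strict for good $d$. In this case $\lfloor7n/d\rfloor=l$ and $\lfloor6n/d\rfloor=l-1$,
so equality would force $u=l+1$ and $v=l-1$.
Both $u$ and $v$ depend only on the class of $j$. If $u=l+1$, we may therefore assume that $n\leqslant j\leqslant8n-ld$.
Then $j<d$ and $ld<7n\leqslant j+6n$. So $d,2d,\ldots,ld$ all lie in $[j,j+6n)$, and $v\geqslant l$. This proves the claim.

For $2\leqslant d\leqslant8n$, let $e_d$ be the right-hand side of \eqref{eq:floor}, reduced by $1$ if $d$ is good.
Put $C_n=\prod_{d=2}^{8n}|\Psi_d|^{e_d}$. Then $C_nA_n$ and $C_nB_n$ are integers.
The six intervals in \eqref{eq:good} are disjoint, and
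\begin{align*}
\sum_{d\geqslant1}\varphi(d)\Big\lfloor\frac md\Big\rfloor=\frac{m(m+1)}2,\qquad \sum_{d\leqslant x}\varphi(d)\sim\frac{3x^2}{\pi^2}.
\end{align*}
Hence $\log_\alpha C_n=(\gamma+o(1))n^2$, where
\begin{align*}
\gamma=\frac{13}2+\frac3{\pi^2}\Bigg(64-\sum_{l=1}^6\bigg(\frac{49}{l^2}-\max\Big(\frac6l,\frac8{l+1}\Big)^2\bigg)\Bigg)=20.3503\ldots.
\end{align*}
Put $\sigma=\frac{111}2-\gamma$ and $\tau=\frac{167}4+\gamma$. By \eqref{eq:In} and \eqref{eq:An},
\begin{align*}
|C_nI_n|=\alpha^{-(\sigma+o(1))n^2},\qquad |C_nA_n|\leqslant\alpha^{(\tau+o(1))n^2}.
\end{align*}

Now let $a/b$ be a fraction with $b$ large, and take the least $n$ with $b|C_nI_n|\leqslant\frac12$. Then $|C_nI_n|=b^{-1+o(1)}$.
If $aA_n\ne bB_n$, then $C_n|aA_n-bB_n|\geqslant1$, and so $|C_nA_n|\,|\xi-a/b|\geqslant1/(2b)$.
If $aA_n=bB_n$, then $|C_nA_n|\,|\xi-a/b|=|C_nI_n|$. In both cases $|\xi-a/b|\geqslant b^{-1-\tau/\sigma+o(1)}$. Therefore
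\begin{align*}
\mu(\xi)\leqslant1+\frac\tau\sigma=\frac{389}{222-4\gamma}=2.7667\ldots,
\end{align*}
and the theorem follows. \qed

\section{Concluding remarks and open problems}
Almost all real numbers have irrationality exponent $2$, and one expects the same of the numbers considered here.
Our results fall short of this.

\begin{conj}
Each of the numbers in Theorems \ref{thm:pi} and \ref{thm:lucas} has irrationality exponent $2$.
\end{conj}

The constants $4.13$ and $2.767$ can probably be lowered a little, since \eqref{eq:case3} and \eqref{eq:floor} are not sharp for small $d$.
We do not expect such refinements to come close to $2$.

For the $q$-harmonic series $\sum_{k\geqslant1}1/(p^k-1)$, we have not found a determinant of the type used in Section 2 that improves
Zudilin's bound $2.4649\ldots$ from \cite{Zu04}. We leave open whether one exists.

\end{document}
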